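\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[theorem]
\renewcommand{\thelemma}{\thetheorem.\Alph{lemma}}
\newtheorem*{main}{Main Theorem}
\newtheorem*{cover}{Cover Lemma}
\newcommand{\Vb}{{\overline V}}
\newcommand{\Mb}{{\overline M}}
\newcommand{\Nb}{{\overline N}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\of}{\subseteq}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\sym}{\mathbin{\triangle}}
\newcommand{\seq}[1]{\langle #1\rangle}
\DeclareMathOperator{\cof}{cof}

\title{Gap forcing without covering:\\ the limits of the Levy--Solovay theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
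\maketitle

\begin{abstract}
Hamkins's Gap Forcing Theorem, and its generalization to extensions with the $\delta$-approximation and $\delta$-cover properties, show that suitably closed embeddings of an extension restrict to embeddings of the ground model. I prove the theorem from $\delta$-approximation alone. I then determine when such an extension can increase the degree of strongness of a cardinal $\kappa>\delta$. It can make $\kappa$ newly $\lambda$-strong only if $\omega<\cof(\lambda)<\delta$ in the ground model, and relative to a strong cardinal each of these cofinalities occurs. In particular, forcing of size $\aleph_1$ can increase the degree of strongness of a cardinal. This answers a question of Hamkins and Woodin.
\end{abstract}

The theorem of Levy and Solovay \cite{LevSol67} has taught us to expect that a forcing notion of size less than $\kappa$ changes none of the large cardinal properties of $\kappa$. Hamkins's Gap Forcing Theorem \cite{Ham99,Ham01} carries half of this expectation, the half saying that nothing new is created, over to long iterations. A forcing notion has a \emph{gap} at $\delta$ if it has the form $\PP*\dot\QQ$, with $\PP$ nontrivial of size less than $\delta$ and $\dot\QQ$ forced to be ${\leq}\delta$-strategically closed. After such forcing, an embedding with critical point above $\delta$ whose target is closed under $\delta$-sequences must lift an embedding of the ground model.

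In \cite{Ham03} Hamkins replaced the gap by two abstract hypotheses on the extension, the $\delta$-approximation and $\delta$-cover properties, and this is the form in which the theorem is now used. Woodin's universality theorem for such extensions (see \cite[\S2]{Gol20}) assumes the same two properties. My first aim is to remove the second of them, keeping the same $\delta$ and the same closure assumption.

My second aim concerns the case that these theorems leave open. If $\lambda$ is a limit ordinal of small cofinality, then the target of a $\lambda$-strongness embedding need not be sufficiently closed. Hamkins and Woodin \cite{HamWdn00} proved that a small forcing $\PP$ cannot make $\kappa$ newly $\lambda$-strong, except possibly when $\lambda$ is a limit with $\cof(\lambda)\leq|\PP|^+$, and they asked whether it can ever do so. The question is repeated for gap forcing in \cite{Ham99}. I show that the possible cofinalities are exactly those with $\omega<\cof(\lambda)\leq|\PP|$. Theorem~\ref{strong} excludes all the others, for every extension with the approximation property, and Theorem~\ref{example} realizes these. So the level-by-level form of the Levy--Solovay theorem can fail for strong cardinals.

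Throughout, $V\of\Vb$ are transitive models of ZFC with the same ordinals, and $\delta$ is a regular cardinal of $\Vb$. The extension has the \emph{$\delta$-approximation property} if a set $A\in\Vb$ with $A\of V$ belongs to $V$ whenever $A\cap a\in V$ for all $a\in V$ of size less than $\delta$. It has the \emph{$\theta$-cover property} if every subset of $V$ of size less than $\theta$ in $\Vb$ is included in a member of $V$ of size less than $\theta$. When $\theta$ is a cardinal of $\Vb$, the two models agree on which members of $V$ have size less than $\theta$. An embedding $j$ is \emph{amenable} to a model if $j\rest A$ belongs to that model whenever $A$ does. If $j:\Vb\to\Mb$ is elementary and $\Mb$ is transitive, I write $M=\bigcup_\alpha j(V_\alpha)$. As in \cite{Ham03}, the restriction $j\rest V:V\to M$ is elementary.

\begin{main}
Suppose that $V\of\Vb$ has the $\delta$-approximation property. Let $j:\Vb\to\Mb$ be an elementary embedding with critical point $\kappa>\delta$, where $\Mb\of\Vb$ and $\Mb$ is closed under $\delta$-sequences in $\Vb$. Then:
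\begin{enumerate}
\item $M=V\cap\Mb$.
\item If $j$ is amenable to $\Vb$, then $j\rest V$ is amenable to $V$.
\item If $j$ is the ultrapower by a measure or extender in $\Vb$, or if $\Vb$ is a set forcing extension of $V$ in which $j$ is definable from parameters, then $j\rest V$ is definable from parameters in $V$.
\end{enumerate}
\end{main}

This includes gap forcing. By \cite[Lemma 13]{Ham03}, if $\PP$ is nontrivial of size at most $\beta$ and $\dot\QQ$ is forced to be ${\leq}\beta$-strategically closed, then the extension by $\PP*\dot\QQ$ has the $\beta^+$-approximation property, and $\beta^+$ remains regular.

The proof begins by extracting covering from approximation.

\begin{cover}
If $V\of\Vb$ has the $\delta$-approximation property, then it has the $\theta$-cover property for every $\theta>\delta$ that is regular in $\Vb$.
\end{cover}

Hamkins and Reitz showed that approximation and cover together propagate upward (see \cite[\S2]{Gol20}). Krueger \cite{Kru19} showed that $\omega_1$-approximation implies $\omega_1$-cover, and obtained the same at larger cardinals under a distributivity assumption; see also \cite{LamSte23}. A closing-off argument alone gives covers whose size is bounded in terms of $2^{<\delta}$, and I do not claim that observation as new (compare \cite[\S3]{Gol20}). What matters here is that the lemma involves no cardinal arithmetic, so that closure under $\delta$-sequences will suffice. Its proof combines Hamkins's chains of length $\delta$ with Krueger's device of approximating a set of initial segments.

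\begin{proof}
It is enough to cover sets of ordinals. Suppose that $\lambda$ is least such that some $x\of\lambda$ of size less than $\theta$ in $\Vb$ has no cover of size less than $\theta$ in $V$. Then $\lambda$ is a limit ordinal and $x$ is unbounded in it.

In $\Vb$, build an increasing chain $\seq{B_i\mid i<\delta}$ of subsets of $\lambda$ of size less than $\theta$, starting with $B_0=x$ and taking unions at limits. Given $B_i$, use the minimality of $\lambda$ to choose for each $\alpha\in x$ a set $b_{i,\alpha}\in V$ of size less than $\theta$ with $B_i\cap\alpha\of b_{i,\alpha}\of\alpha$, and let $B_{i+1}=\bigcup_{\alpha\in x}b_{i,\alpha}$. The union $B$ of the chain has size less than $\theta$. If $a\in V$ has size less than $\delta$, then $B\cap a\of B_i$ for some $i$, and so $B\cap\alpha\cap a=b_{i,\alpha}\cap a\in V$ for each $\alpha\in x$. By approximation, $B\cap\alpha\in V$ for all $\alpha\in x$, and hence for all $\alpha<\lambda$.

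Let $X=\{B\cap\alpha\mid\alpha<\lambda\}$. This subset of $V$ is not in $V$, since its union covers $x$. So there is $a\in V$ of size less than $\delta$ with $X\cap a\notin V$. For each $\beta<\lambda$ the set $\{B\cap\alpha\mid\alpha\leq\beta\}$ is in $V$, and therefore cannot include $X\cap a$. Thus $B\cap\alpha\in a$ for unboundedly many $\alpha<\lambda$. But then
\[
\bigcup\{y\in a\mid y\of\lambda\text{ and }|y|<\theta\}
\]
is a member of $V$ of size less than $\theta$ that includes $x$, a contradiction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The approximation property for subsets of $V_\alpha$ is expressible in $\Vb$ from the parameters $V_{\alpha+1}$ and $\delta$. Applying $j$, we see that $M\of\Mb$ has the $\delta$-approximation property. Let $\theta$ be the successor of $\delta$ in $\Vb$. Since $j(\theta)=(\delta^+)^{\Mb}\leq\theta$ and $\kappa$ is a cardinal, we have $\theta<\kappa$. Thus $j$ fixes every subset of $\theta$, and so $V$ and $M$ have the same subsets of $\theta$. By the Cover Lemma, both $V\of\Vb$ and $M\of\Mb$ have the $\theta$-cover property. We can now follow the argument of \cite{Ham03}, using covers of size $\delta$ in place of smaller ones.

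I claim that $V$ and $M$ have the same sets of ordinals of order type less than $\theta$. Given such a set $x\of\lambda$ in $\Vb$, build in $\Vb$ an increasing chain $\seq{y_i\mid i<\delta}$ of subsets of $\lambda$ of size less than $\theta$, with $x\of y_0$, with $y_i\in V$ for even $i$, and with $y_i\in M$ for odd $i$. The odd steps are possible because the set to be covered has size at most $\delta$ and so lies in $\Mb$. For the same reason the union $y$ of the chain lies in $\Mb$. If $|a|<\delta$, then $y\cap a=y_i\cap a$ for all large $i$, so the two approximation properties give $y\in V\cap M$. The transitive collapse of $y$ lies in both models and carries $x$ to a subset of $\theta$. Hence $x\in V$ if and only if $x\in M$.

It follows that a set of ordinals in $\Mb$ satisfies the hypothesis of the approximation property over $V$ just in case it does so over $M$. Therefore $M$ and $V\cap\Mb$ have the same sets of ordinals. Every member of $M$ is coded there by a set of ordinals, so $M\of V$. Conversely, let $A\in V\cap\Mb$, and assume by $\in$-induction that $A\of M$. Take an enumeration $f\in M$ of a superset of $A$. Then $f^{-1}[A]$ is a set of ordinals in $V\cap\Mb$, so it is in $M$, and so is $A$. This proves (1).

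For (2), let $A\in V$, so that $j\rest A$ is a member of $\Vb$ and a subset of $V$. If $\vec x\in V$ lists fewer than $\delta$ elements of $A$, then $j(\vec x)$ lists their images and belongs to $M\of V$. So $(j\rest A)\cap a\in V$ for every $a\in V$ of size less than $\delta$, and $j\rest A\in V$ by approximation.

For (3), suppose first that $j$ is the ultrapower by a measure or extender. There is then a regular $\eta>\delta$ in $\Vb$ such that every element of $\Mb$ lies in $j(Y)$ for some $Y$ of size less than $\eta$. For an element of $M$ we may take $Y\of V$, and by the Cover Lemma we may take $Y\in V$. Thus
\[
M=\{j(f)(\xi)\mid f\in V,\ \operatorname{dom}f=\eta,\ \xi<j(\eta)\}.
\]
Equality and membership between these elements are determined by $j\rest P(\eta)^V$, which is in $V$ by (2). So $V$ can construct $j\rest V$ from that set. Suppose instead that $\Vb=V[G]$ and that $j$ is defined by $\varphi(x,y,\dot z_G)$. By (2), for each $\alpha$ some $p\in G$ decides the restriction of this function to $V_\alpha$. A single $p$ serves for unboundedly many $\alpha$, and then for $x,y\in V$ we have $j(x)=y$ if and only if $p\Vdash\varphi(\check x,\check y,\dot z)$.
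\end{proof}

The usual consequences follow as in \cite{Ham99}. They concern only cardinals above $\delta$.

\begin{corollary}
An extension with the $\delta$-approximation property has no new measurable, $\theta$-strongly compact, $\theta$-supercompact, almost huge or $n$-huge cardinals above $\delta$.
\end{corollary}

\begin{proof}
Each property is witnessed in $\Vb$ by the ultrapower $j$ by a measure or extender, and the Main Theorem applies to $j$. Since $M=V\cap\Mb$, the model $M$ is at least as closed in $V$ as $\Mb$ is in $\Vb$. This settles every case but strong compactness. In that case there is $s\in\Mb$ of size less than $j(\kappa)$ there with $j[\theta]\of s\of j(\theta)$. By the Cover Lemma for $M\of\Mb$, we may take $s\in M$. Then $\{X\in V\mid X\of(P_\kappa\theta)^V,\ s\in j(X)\}$ is a fine measure in $V$.
\end{proof}

I turn to strongness. For $\lambda>\kappa$, the cardinal $\kappa$ is \emph{$\lambda$-strong} if there is a definable embedding $j:V\to M$ with critical point $\kappa$, with $j(\kappa)>\lambda$ and with $V_\lambda\of M$. It is enough to have $j(\kappa)\geq\lambda$, since $j$ can be followed by the ultrapower by a measure on $j(\kappa)$. For $\kappa<\beta\leq\lambda$, the \emph{$\beta$-extender} derived from $j$ is
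\[
E_\beta=\{\seq{A,s}\mid A\in V_{\kappa+1},\ s\in j(A)\cap V_\beta\}.
\]
I use the following standard facts, for which see \cite{HamWdn00}; pairs are coded so as not to raise infinite ranks. The ultrapower of $V$ by $E_\beta$ is the transitive collapse of
\[
\{j(f)(s)\mid f\in V,\ \operatorname{dom}f=V_\kappa,\ s\in V_\beta\}\prec M.
\]
It includes $V_\beta$, and the factor map into $M$ fixes $V_\beta$ pointwise. If $\beta$ is a successor, the ultrapower is closed under $\kappa$-sequences. If $\beta$ is a limit of cofinality $\rho\leq\kappa$, it is closed under sequences of length less than $\rho$.

\begin{theorem}\label{strong}
Suppose that $V\of\Vb$ has the $\delta$-approximation property and that $\kappa>\delta$ is $\lambda$-strong in $\Vb$. Then $\kappa$ is $\lambda$-strong in $V$, unless $\lambda$ is a limit ordinal with $\omega<\cof^V(\lambda)<\delta$.
\end{theorem}

At cofinality $\omega$ the proof does not restrict the given embedding. It finds another by an absoluteness argument, of the kind familiar from the theory of homogeneous trees and towers of measures \cite{MarSte89}.

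\begin{proof}
Let $j:\Vb\to\Mb$ witness that $\kappa$ is $\lambda$-strong, and define $E_\beta$ from $j\rest V$ by the formula above. Suppose that $\beta\in(\kappa,\lambda]$ is a successor, and let $i:\Vb\to\Nb$ be the ultrapower by the $\beta$-extender derived from $j$ in $\Vb$. The Main Theorem applies to $i$, so $i\rest V_{\kappa+1}\in V$ and $V_\beta\of i(V_\kappa)$. The factor map fixes $\Vb_\beta$ pointwise, so $j(A)\cap V_\beta=i(A)\cap V_\beta$ for all $A\in V_{\kappa+1}$. It follows that $E_\beta\in V$ and $V_\beta\of M$. In particular $V_\lambda\of M$.

Whenever $E_\beta\in V$, the ultrapower of $V$ by $E_\beta$ embeds into $M$, so it is well-founded and witnesses in $V$ that $\kappa$ is $\beta$-strong. This settles the case of a successor $\lambda$. If $\cof^V(\lambda)\geq\delta$, then for each $a\in V$ of size less than $\delta$ there is a successor $\beta<\lambda$ with $E_\lambda\cap a=E_\beta\cap a$. So $E_\lambda\in V$ by approximation, and this case is settled too.

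Suppose finally that $\cof^V(\lambda)=\omega$. Fix in $V$ successor ordinals $\kappa<\beta_1<\beta_2<\cdots$ cofinal in $\lambda$. By the Cover Lemma, some $\mathcal E\in V$ of size less than $\kappa$ contains every $E_{\beta_n}$. Work for now in $V$. Let $T$ be the tree of sequences $t=\seq{F_1,\dots,F_n}$ from $\mathcal E$ in which each $F_m$ is the $\beta_m$-extender of a $\beta_m$-strongness embedding with critical point $\kappa$, and each term is the restriction of the next. Let $N_t$ be the ultrapower of $V$ by the last term of $t$, with $N_\emptyset=V$, and let $k_{t,u}:N_t\to N_u$ be the natural map for $t\of u$. Identify $\mathcal E$ with an ordinal below $\kappa$. Then $T$ and its set $[T]$ of infinite branches lie in $V_\kappa$, and all our embeddings fix them pointwise. Write $[T]_t$ for the set of branches through $t$.

If the direct limit of the models along some branch is well-founded, then it includes $V_\lambda$ and shows that $\kappa$ is $\lambda$-strong. So assume that every such limit is ill-founded. For each $b\in[T]$ choose ordinals $\alpha^b_n$ such that
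\[
\alpha^b_{n+1}<k_{b\rest n,\,b\rest(n+1)}(\alpha^b_n)\qquad\text{for all }n<\omega.
\]
(To obtain them, represent a descending sequence in the limit by ordinals $\gamma_i$ of $N_{b\rest n_i}$, where $0=n_0<n_1<\cdots$. For $n_i\leq n<n_{i+1}$ take $\omega\cdot\gamma+(n_{i+1}-n)$, where $\gamma$ is the image of $\gamma_i$ in $N_{b\rest n}$.) For $t\in T$ of length $n$, define $h_t$ on $[T]_t$ by $h_t(b)=\alpha^b_n$. Since $N_t$ is closed under $\kappa$-sequences, $h_t\in N_t$.

Now return to $\Vb$, with $[T]$ still denoting the set of branches in $V$. The nodes $t_n=\seq{E_{\beta_1},\dots,E_{\beta_n}}$ belong to $T$, and the factor maps $\pi_n:N_{t_n}\to M$ commute with the maps $k_{t_n,t_{n+1}}$. Let $g_n=\pi_n(h_{t_n})$. This is an ordinal-valued function on $[T]_{t_n}$ lying in $M$, and $g_{n+1}(b)<g_n(b)$ for all $b\in[T]_{t_{n+1}}$. Let $\Omega$ exceed all values of these functions.

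In $M$, consider the pairs $\seq{t,g}$ with $t\in T$ and $g:[T]_t\to\Omega$. Put $\seq{u,h}$ below $\seq{t,g}$ when $u$ is an immediate successor of $t$ and $h(b)<g(b)$ for all $b\in[T]_u$. The pairs $\seq{t_n,g_n}$ show that this relation is ill-founded, so by absoluteness $M$ contains an infinite descending sequence of pairs. Their first coordinates determine a branch $b$ of $T$ in $M$, and $b\in[T]$ because $M_\kappa=V_\kappa$. Evaluating their second coordinates at $b$ gives an infinite descending sequence of ordinals, a contradiction.
\end{proof}

\begin{corollary}
An extension with the $\omega_1$-approximation property does not increase the degree of strongness of any cardinal. Forcing $\PP*\dot\QQ$ with a gap below $\kappa$, and in particular a small forcing $\PP$, can make $\kappa$ newly $\lambda$-strong only if $\omega<\cof^V(\lambda)\leq|\PP|$.
\end{corollary}

\begin{proof}
For the second assertion, apply the theorem with $\delta=|\PP|^+$. For the first, take $\delta=\omega_1^{\Vb}$; we need only see that this is $\omega_1^V$. Otherwise $\omega_1^V<\delta$, and the assertion is to be read with the ground model's $\omega_1$, as is customary for forcing notions. With that reading $\omega_1^V$ is preserved, since a cofinal subset of it of order type $\omega$ would meet each countable set of $V$ finitely and so would lie in $V$. Thus the theorem applies with $\delta=\omega_1^V$, and there are no exceptional cofinalities.
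\end{proof}

It remains to show that the exception in Theorem~\ref{strong} is needed, for every cofinality that it allows.

\begin{theorem}\label{example}
Assume the GCH. Let $\rho<\kappa$ be regular and uncountable, let $\lambda$ be the supremum of the first $\rho$ fixed points of the $\aleph$ function above $\kappa$, and suppose that $\kappa$ is $\lambda$-strong. Then there is a cofinality-preserving forcing extension $W$ in which:
\begin{enumerate}
\item $\kappa$ is not $\lambda$-strong;
\item some poset of size $\rho$, which preserves cofinalities and adds no sequences of ordinals of length less than $\rho$, forces that $\kappa$ is $\lambda$-strong.
\end{enumerate}
\end{theorem}

Here is the idea. At each inaccessible $\gamma<\kappa$ we add a generic set, and code into the continuum function the family of countable sets almost disjoint from it. A $\lambda$-strongness embedding would show that the family coded at $\kappa$ has the same form. But at $\kappa$ we code a family that has this form only locally. The obstruction is an object of size $\rho$, and small forcing can remove it.

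Killing a large cardinal property and then resurrecting it goes back to Kunen \cite{Kun78}, whose resurrecting forcing has size $\kappa$. The coding is in the manner of McAloon \cite{McA71}, and the methods for building and transferring generics over an extender ultrapower are adapted from those surveyed in \cite{Cum10}. The standard facts that I use about Easton products and intermediate models are in \cite[Chapter 15]{Jec03}.

\begin{proof}
Write $=^*$ for equality modulo a finite set. A sequence $\vec e=\seq{e_\alpha\mid\alpha<\rho}$ with $e_\alpha\of\alpha$ is \emph{coherent} if $e_\beta\cap\alpha=^*e_\alpha$ whenever $\alpha<\beta$. A \emph{thread} is a set $e\of\rho$ with $e\cap\alpha=^*e_\alpha$ for all $\alpha$. Let $\TT$ be the tree of pairs $\seq{\alpha,t}$ with $t\of\alpha$ and $t=^*e_\alpha$, ordered by end-extension. It has size $\rho$, and forcing with it adds a thread. The first lemma is a familiar construction.

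\begin{lemma}
There is a forcing of size $\rho$, preserving cofinalities and the GCH, that adds a coherent sequence with no thread whose tree $\TT$ is ${<}\rho$-distributive.
\end{lemma}

\begin{proof}
Let $\EE$ consist of the coherent sequences $\seq{e_\alpha\mid\alpha\leq\beta}$ with $\beta<\rho$, ordered by end-extension. Consider the pairs consisting of such a condition and a set $t\of\beta$ with $t=^*e_\beta$, ordered by end-extension in both coordinates. They form a ${<}\rho$-closed poset, since at a limit the union of the sets $t$ can serve as the new top term. It follows by induction that conditions extend to every height, and then that these pairs are dense in $\EE*\dot\TT$. So both $\EE$ and $\TT$ are ${<}\rho$-distributive. Having size $\rho$, they preserve cofinalities and the GCH.

Suppose that $p_0\in\EE$ forces $\dot e$ to be a thread. Choose a descending sequence of conditions $p_n$ with strictly increasing top indices $\beta_n$, such that $p_{n+1}$ decides $\dot e\cap\beta_n$. Let $d$ be the union of the decided values and let $\beta=\sup_n\beta_n$. Setting $e_\beta=d\sym\{\beta_n\mid n<\omega\}$ gives a condition below every $p_n$, and it forces that $\dot e\cap\beta$ differs infinitely from $e_\beta$. This is a contradiction.
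\end{proof}

Small forcing preserves $\lambda$-strongness, so we may assume that $V$ already contains such a sequence $\vec e$. Fix a $\lambda$-strongness embedding $j:V\to M$ with
\[
M=\{j(f)(s)\mid f:V_\kappa\to V,\ s\in V_\lambda\}.
\]

For each inaccessible $\gamma\in(\rho,\kappa]$, let $\gamma^*$ be the supremum of the first $\rho$ fixed points of $\aleph$ above $\gamma$. Thus $\kappa^*=\lambda$, each $\gamma^*$ is a fixed point of cofinality $\rho$, and no inaccessible lies in $(\gamma,\gamma^*]$. Put
\[
\nu^\gamma_\xi=\aleph_{\gamma+\omega\cdot\xi+2},\qquad
D_\gamma=\{\nu^\gamma_\xi\mid\xi<\gamma^*\},\qquad
D=\bigcup_\gamma D_\gamma.
\]
For $\nu\in D$, let $\nu^-$ be the cardinal predecessor of $\nu$. The intervals $[\nu^-,\nu^{++})$ are pairwise disjoint. Let $\PP$ be the Easton product, over $\nu\in D$, of the posets of partial functions from $[\nu^-,\nu^{++})$ to $2$ of size less than $\nu$. Supports are thus bounded below each inaccessible. I regard a condition as a partial function from $\lambda$ to $2$, and a generic filter as a subset $A$ of $\lambda$. Write $\PP\rest J$ for the set of conditions with domain included in $J$, and let $\QQ=\PP\rest[\kappa,\lambda)$. This last product has full support and is ${\leq}\kappa^+$-closed.

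By Easton's analysis, $\PP$ preserves cofinalities and forces $2^\mu\leq\mu^{++}$ for every infinite $\mu$. In particular, the inaccessibles are unchanged and $\lambda$ remains a fixed point of $\beth$. If $\mu=\nu^-$ with $\nu\in D$, then $\PP\rest\mu$ has size at most $\mu$ and $\PP\rest[\mu,\lambda)$ is ${\leq}\mu$-closed, so every subset of $\mu$ in $V[A]$ lies in $V[A\cap\mu]$. Also, $\PP$ adds no $\rho$-sequences of ordinals.

Since $V_\lambda\of M$, we have
\[
j(\PP)=(\PP\cap M)\times\RR\times j(\QQ),
\]
where $\RR=j(\PP)\rest[\lambda,j(\kappa))$. In $M$, the poset $\RR$ is ${\leq}2^\lambda$-closed and $j(\QQ)$ is ${\leq}j(\kappa)$-closed. The next lemma gives a test for genericity over $M$ that will survive the changes we intend to make to $A$.

\begin{lemma}\label{master}
There are in $V$ an $M$-generic filter $R\of\RR$ and a condition $p^*\in\QQ$ with the following property. Suppose that $A'\of\lambda$, in any outer model, has characteristic function extending $p^*$, and that $A'\cap\nu^-$ is $V$-generic for $\PP\rest\nu^-$ for every $\nu\in D_\kappa$. Then $A'$ is $M$-generic for $\PP\cap M$.
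\end{lemma}

\begin{proof}
For $\zeta<\lambda$, let $\mu_\zeta$ be the least cardinal above $\zeta$ of the form $\nu^-$ with $\nu\in D_\kappa$. Call a sequence $\seq{U_\zeta\mid\zeta<\lambda}\in M$ of dense open subsets of $\PP\cap M$ a \emph{list}. Say that $q\in\QQ\cap M$ \emph{captures} the list if for each $\zeta$ the set
\[
\{s\in\PP\rest\mu_\zeta\mid s\cup(q\rest[\mu_\zeta,\lambda))\in U_\zeta\}
\]
is dense in $\PP\rest\mu_\zeta$.

The conditions capturing a given list are dense in $\QQ\cap M$. To see this, extend a given $q$ in $\lambda$ steps inside $M$. At step $\zeta$, run through the at most $\mu_\zeta$ conditions $s\in\PP\rest\mu_\zeta$. For each, strengthen the part of $q$ above $\mu_\zeta$ so that its union with some extension of $s$ is in $U_\zeta$. The coordinate $\nu$ is altered only at steps $\zeta<\nu^-$, and so at most $\nu^-$ times altogether. The unions taken at limit stages and at the end are therefore conditions.

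Let $X=\{j(f)(\kappa)\mid f:\kappa\to V\}\prec M$. This class contains $\lambda$, is closed under $\kappa$-sequences, and has at most $2^\kappa=\kappa^+$ elements in $j(V_{\kappa+1})$. Each element $j(f)(s)$ of $M$ belongs to $j(f)[V_\lambda]$, which is in $X$ and has size at most $\lambda$ in $M$. Consequently, every dense open subset of $\PP\cap M$ in $M$ occurs on a list in $X$. By the closure of $\RR$, it also follows that every dense open subset of $\RR$ in $M$ includes one in $X$.

In $V$, build a descending $\kappa^+$-sequence in $\RR\cap X$ meeting all the dense open sets in $X$, and let $R$ be the filter it generates. Build also a descending $\kappa^+$-sequence in $\QQ\cap X$ such that every list in $X$ is captured by some term. The closure of $X$ carries both constructions through limit stages. The union $p^*$ of the second sequence is in $\QQ$, because $\QQ$ is ${\leq}\kappa^+$-closed.

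Given $A'$ as in the statement, the conditions of $\PP\cap M$ that agree with $A'$ form a filter. If $U_\zeta$ occurs on a list captured by $q\of p^*$, then the genericity of $A'\cap\mu_\zeta$ provides $s$ such that $s\cup(q\rest[\mu_\zeta,\lambda))$ lies both in this filter and in $U_\zeta$.
\end{proof}

I can now define $W$. Choose in $V$ an increasing sequence $\seq{\iota_\alpha\mid\alpha<\rho}$, cofinal in $\lambda$, such that each $\iota_\alpha$ lies in $[\nu^-,\nu)\setminus\operatorname{dom}p^*$ for some $\nu\in D_\kappa$. For $y\of\lambda$ and $a\of\rho$, write
\[
y+a=y\sym\{\iota_\alpha\mid\alpha\in a\}.
\]
For each inaccessible $\gamma\in(\rho,\kappa)$, fix in $V$ an enumeration $\vec z^{\,\gamma}=\seq{z^\gamma_\eta\mid\eta<\gamma^*}$ of the countably infinite subsets of $\gamma^*$. Let $\vec z^{\,\kappa}$ be the value at $\kappa$ of the $j$-image of the map $\gamma\mapsto\vec z^{\,\gamma}$. It enumerates all countably infinite subsets of $\lambda$, since these lie in $V_\lambda$. For $y\of\gamma^*$, let $y^\perp$ be the family of those $z^\gamma_\eta$ that meet $y$ finitely.

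Let $A$ be $V$-generic for $\PP$ below $p^*$, and put
\[
x_\gamma=A\cap\bigcup_{\nu\in D_\gamma}[\nu^-,\nu).
\]
For $\gamma<\kappa$, let $I_\gamma=x_\gamma^\perp$. Let $I_\kappa$ consist of the countably infinite $z\of\lambda$ such that $z\cap(x_\kappa+e_\alpha)$ is finite, where $\alpha<\rho$ is any index with $z\of\iota_\alpha$. By coherence, the choice of $\alpha$ does not matter. For the same reason, in any outer model,
\begin{equation}\label{thread}
\text{if $e$ is a thread of $\vec e$, then }I_\kappa=(x_\kappa+e)^\perp.
\end{equation}
Using G\"odel pairing in the subscript, define
\[
B=\{\nu^\gamma_{\seq{\eta,\zeta}}\mid z^\gamma_\eta\in I_\gamma\text{ and }\zeta\in z^\gamma_\eta\},
\qquad
S=A\setminus\bigcup_{\nu\in D\setminus B}[\nu,\nu^{++}),
\]
where $\gamma$ ranges over the inaccessibles in $(\rho,\kappa]$. Finally, let $W=V[S]$. As an intermediate model of ZFC between $V$ and $V[A]$, this is a cofinality-preserving forcing extension of $V$ with no new $\rho$-sequences of ordinals. So in $W$ the sequence $\vec e$ still has no thread, and $\TT$ is still ${<}\rho$-distributive.

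\begin{lemma}
In $W$, the cardinal $\kappa$ is not $\lambda$-strong.
\end{lemma}

\begin{proof}
First, for $\nu\in D$, the GCH fails at $\nu$ in $W$ exactly when $\nu\in B$. If $\nu\in B$, then $S$ supplies $\nu^{++}$ Cohen subsets of $\nu$. If $\nu\notin B$, then $W\of V[A\setminus[\nu,\nu^{++})]$, since $B$ is computed from the sets $x_\gamma$. The latter model is an extension by the product of a poset of size $\nu$ and a ${\leq}\nu$-closed poset. So $2^\nu=\nu^+$ there, and hence in $W$.

Let $C(\gamma)$ denote the family of nonempty sets of the form
\[
\{\zeta<\gamma^*\mid\text{the GCH fails at }\nu^\gamma_{\seq{\eta,\zeta}}\},\qquad\eta<\gamma^*.
\]
This definition has only $\gamma$ and $\rho$ as parameters, and $C(\gamma)^W=I_\gamma$. Thus $W$ satisfies that for each inaccessible $\gamma\in(\rho,\kappa)$ there is $y\of\gamma^*$ such that $C(\gamma)$ is the family of countably infinite subsets of $\gamma^*$ meeting $y$ finitely.

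Suppose that $i:W\to N$ is a $\lambda$-strongness embedding in $W$. Then $N$ satisfies the same assertion at $\gamma=\kappa$. Since $N_\lambda=W_\lambda$, the model $N$ agrees with $W$ about $\kappa^*$, about its countable subsets and about $C(\kappa)$. Hence $I_\kappa=y^\perp$ for some $y\in N\of W$.

Let $e=\{\alpha<\rho\mid\iota_\alpha\in x_\kappa\sym y\}$. This is not a thread, so $(e\cap\alpha)\sym e_\alpha$ is infinite for some $\alpha$. Then $y$ and $x_\kappa+e_\alpha$ differ at infinitely many points below $\iota_\alpha$. Choose a countably infinite $z\of\iota_\alpha$ that is included in one of these two sets and disjoint from the other. It belongs to exactly one of $y^\perp$ and $I_\kappa$, a contradiction.
\end{proof}

\begin{lemma}\label{bounded}
Every transitive model $N$ of ZFC that includes $V_\lambda$ and contains $S\cap\mu$ for all $\mu<\lambda$ includes $W_\lambda$.
\end{lemma}

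\begin{proof}
Since $\lambda$ is a fixed point of $\beth$ in $W$, it suffices to show that $N$ contains each $y\of\mu$ in $W$, where $\mu=\nu^-$ for some $\nu\in D_\kappa$. Let $S_0=S\cap\mu$, $A_0=A\cap\mu$ and $A_1=A\setminus\mu$. Both $y$ and $S_0$ are in $V[A_0]$. From $S_0$ and $A_1$ we can compute $x_\kappa$, then $B\cap D_\kappa$, and then $S$. So $y\in V[S_0][A_1]$, and $y$ has a $\PP\rest[\mu,\lambda)$-name $\tau$ in $V[S_0]$. Now $A_1$ is generic over the larger model $V[A_0]$, so some condition $q$ forces $\tau=\check y$ over that model. Hence $y=\{\alpha\mid q\Vdash\check\alpha\in\tau\}\in V[S_0]$.

Fix a $\PP\rest\mu$-name $\dot S_0$ for $S_0$, and let $\mathbb B$ be the complete subalgebra of the Boolean completion of $\PP\rest\mu$ generated by the values $\|\check\alpha\in\dot S_0\|$. Then $V[S_0]=V[H]$, where $H$ is the induced generic ultrafilter on $\mathbb B$. The set $S_0$ determines which generators are in $H$, and the rest of $H$ is computed by recursion along the generation of $\mathbb B$ by complements and joins. The data for this recursion lie in $V_\lambda$, as does a $\mathbb B$-name for $y$. So $H$ and $y$ are in $N$.
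\end{proof}

\begin{lemma}
Over $W$, any poset in $W_\kappa$ that adds a thread of $\vec e$ forces that $\kappa$ is $\lambda$-strong.
\end{lemma}

\begin{proof}
It suffices to show that $\kappa$ is $\lambda$-strong in $W[g]$ when $g$ is generic over the larger model $V[A]$, since every condition belongs to such a filter. Let $e\in W[g]$ be a thread. I first lift $j$ in $V[A][g]$, and then check that the relevant part of the lift is available in $W[g]$.

Each proper initial segment of $e$ is in $V$. So for $\nu\in D_\kappa$, the set $(A+e)\cap\nu^-$ is the image of $A\cap\nu^-$ under an automorphism of $\PP\rest\nu^-$ lying in $V$, and it is therefore $V$-generic. Moreover $A+e$ agrees with $p^*$, by the choice of the ordinals $\iota_\alpha$. By Lemma~\ref{master}, $A+e$ is $M$-generic for $\PP\cap M$.

Let $K\of j(\QQ)$ be the filter generated by the conditions $j(q)$ for $q\in\QQ$ agreeing with $A$. Any dense open subset of $j(\QQ)$ in $M$ has the form $j(f)(s)$, where $f$ maps $V_\kappa$ to dense open subsets of $\QQ$. The intersection of the values of $f$ is dense, so it contains a condition $q$ agreeing with $A$, and then $j(q)\in j(f)(s)$. Thus $K$ is $M$-generic.

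By their closure in $M$, the poset $\RR$ adds no subsets of $\PP\cap M$, and $j(\QQ)$ adds no subsets of $(\PP\cap M)\times\RR$. So $A+e$, $R$ and $K$ together form an $M$-generic filter on $j(\PP)$. It contains the image of every condition agreeing with $A$, since $A+e$ and $A$ agree below $\kappa$. Hence $j$ lifts to
\[
j:V[A]\to M[j(A)],\qquad\text{with }j(A)\cap\lambda=A+e.
\]
Its restriction to $W=V[S]$ is an elementary embedding into $N=M[j(S)]$.

I claim that $j(S)\in W[g]$. By elementarity, $j(S)\cap j(\kappa)$ is obtained from $j(A)\cap j(\kappa)$ by the rule $I_\gamma=x_\gamma^\perp$, applied at every inaccessible $\gamma\in(\rho,j(\kappa))$ of $M$. At $\gamma=\kappa$ this rule yields the family $(x_\kappa+e)^\perp$, which by \eqref{thread} is the family $I_\kappa$ that we used to define $S$. Therefore
\begin{equation}\label{image}
j(S)\cap\lambda=S+e,
\end{equation}
and this set is in $W[g]$. The part of $j(S)$ in $[\lambda,j(\kappa))$ is computed from $R$ and parameters in $M$, so it is in $V$. The remaining part is $j(S\setminus\kappa)$. Every ordinal below $j(\lambda)$ lies in $j(a)$ for some $a\in V$ of size at most $\kappa$. For such $a$ we have $(S\setminus\kappa)\cap a\in V$, because $S\setminus\kappa$ belongs to the ${\leq}\kappa$-closed extension $V[A\setminus\kappa]$. Thus
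\[
j(S\setminus\kappa)=\bigcup\{j(b)\mid b\in V,\ b\of S\setminus\kappa\}\in W,
\]
which proves the claim.

Each element of $W$ is, for some ordinal $\alpha$ and some set of ordinals $a\in V$, the $\alpha$th element of $L[a,S]$ in its canonical order. Its image is the $j(\alpha)$th element of $L[j(a),j(S)]$. So $W[g]$ can define $j\rest W:W\to N$ from $j\rest V$ and $j(S)$. By \eqref{image}, each proper initial segment of $S$ differs from the corresponding initial segment of $j(S)$ by a set in $V_\lambda$, and hence lies in $N$. Lemma~\ref{bounded} now gives $W_\lambda\of N$.

Finally, $N_\kappa=W_\kappa$, so $g$ is $N$-generic and $j\rest W$ lifts inside $W[g]$ to an embedding of $W[g]$ into $N[g]$. Every element of $W[g]_\lambda$ has a name in $W_\lambda$, so $W[g]_\lambda\of N[g]$. This embedding witnesses that $\kappa$ is $\lambda$-strong in $W[g]$.
\end{proof}

Applying the last lemma to $\TT$ completes the proof of Theorem~\ref{example}.
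\end{proof}

The collapse of $\rho$ to $\omega$ also makes $\kappa$ $\lambda$-strong over $W$, since a coherent sequence whose length has countable cofinality always has a thread. Either forcing has the $\delta$-approximation property for every regular $\delta$ with $\rho<\delta<\kappa$, while $\cof^W(\lambda)=\rho$. So no cofinality can be dropped from the exception in Theorem~\ref{strong}.

The example also limits any weakening of the closure assumption in the Main Theorem. After forcing with $\TT$ over $W$, the ultrapower by a $\lambda$-extender is closed under sequences of length less than $\rho$. Its restriction to $W$ is not amenable to $W$, for otherwise the proof of Theorem~\ref{strong} would make $\kappa$ $\lambda$-strong in $W$. Thus closure under sequences of length less than $\rho$ is insufficient for every regular uncountable $\rho<\delta$. I have not settled the one remaining case, which is Hamkins's question in \cite{Ham03} whether closure under sequences of length less than $\delta$ suffices. Nor do I know whether the Cover Lemma always holds with $\theta=\delta$.

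\end{document}
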